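\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\title{Random Regulation of Labour Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regulator limits the contracts that a firm may offer a worker under moral hazard, and minimises worst-case regret over the unknown technology. Durandard and Ghersengorin showed that a minimum piece rate is the best deterministic regulation. We solve the problem when the regulator can randomise. Drawing the minimum piece rate from an explicit distribution is optimal among all lotteries over regulations. It strictly beats every deterministic regulation whenever the worker's welfare weight $\alpha$ exceeds one. Per unit of maximal expected output, the minimax regret is exactly $\alpha/e$ up to a threshold $\alpha^\star\in(7/2,4)$. For large $\alpha$ it is about $0.387\alpha$, against $\alpha/2$ without randomisation. We also remove the firm's limited liability. This leaves the deterministic optimum unchanged, and leaves the random one unchanged if and only if $\alpha\le\alpha^\star$.
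\end{abstract}

\noindent A regulator who sets rules for performance pay rarely knows the technologies that the rules will govern. A demanding rule secures more surplus for workers but drives marginal firms out. A lenient rule keeps those firms in, but lets the others withhold incentives in order to save on rents. \citet{DG}, henceforth DG, study this trade-off as a minimax regret problem. Their regulator weighs the worker's surplus by $\alpha\ge1$ relative to profit, and knows only a bound $\bar y$ on expected output. Their main theorem says that guaranteeing the worker a share $\ell^\star_\alpha=(\alpha-1)/(2\alpha-1)$ of output is optimal, with worst-case regret
\begin{equation}\label{eq:DG}
\bar R=\frac{\alpha^2}{2\alpha-1}\,e^{-1/\alpha}\,\bar y .
\end{equation}

That theorem rests on two restrictions. The regulation is deterministic, so the worst case can be tailored to the exact rule in force. And pay cannot exceed output, which excludes any fixed wage and which DG describe as crucial to their solution. This paper lifts both restrictions.

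Our main result (Theorem~\ref{thm:main}) gives the minimax regret over all lotteries over regulations, for every $\alpha\ge1$, together with an optimal lottery. That lottery randomises only over the level of a minimum piece rate. It improves on $\bar R$ for every $\alpha>1$, and the improvement approaches $23\%$ as $\alpha$ grows. Up to a threshold $\alpha^\star$, the regret is $\alpha\bar y/e$. This is the regret from a single technology on which all regulations fail, so in this range randomisation eliminates the entire cost of the trade-off above. From $\alpha^\star$ on, the optimal distribution of the minimum rate is unique (Theorem~\ref{thm:unique}). For $\alpha\le2$, a uniformly drawn rate is already optimal (Proposition~\ref{prop:uniform}).

The difficulty is that the usual reduction to two worst cases, one with hiring and one without, is no longer available. Under a lottery, one technology leads to exit for some draws and to distorted production for others. We write Nature's choice as an optimal control problem and solve it. We then find the distribution that equalises regret across all break-even points of the firm. A comparison argument shows that no other lottery does better.

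Section~\ref{sec:LL} allows all nonnegative contracts (Theorem~\ref{thm:LL}). DG's theorem survives intact, so a deterministic regulator has no use for a minimum wage. Our lottery remains optimal exactly when $\alpha\le\alpha^\star$. Beyond the threshold, occasionally requiring a small fixed wage is strictly better. We do not determine the exact value in this last case, but we show that the gain is below $3\%$ and is $O(\alpha^{-2})$ in absolute terms. The proofs are in Appendices~\ref{app:main}--\ref{app:omitted}.

\paragraph{Related literature.} The model is DG's, and our lower bounds build on the technologies in their Lemmas~2 and~3, in which a continuum of actions all yield the same profit. Similar equal-revenue instances appear in \citet{DRT}. Restricted to linear contracts, the model is one of price-cap regulation, which connects it to \citet{GS}. They study deterministic monopoly regulation with transfers, and their optimal cap is the counterpart of $1-\ell^\star_\alpha$. Randomisation as a remedy for regret, and the constant $1/e$, are familiar from the pricing problem of \citet{BS}. In the maxmin contracting model of \citet{Carroll}, \citet{Kambhampati} shows that the principal gains from randomising, and \citet{PT} find the optimal random contract. \citet{He} and \citet{Jia} obtain optimal random rules for robust delegation of a one-dimensional action. Here the delegated object is a contract, and the unknown is a whole action set together with a fixed cost. We know of no earlier solution of this problem with lotteries or with fixed wages.

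\section{Model}\label{sec:model}

We follow DG, adding lotteries and a second contract space. A regulator (they) constrains the dealings between a firm (she) and a worker (he).

\paragraph{Technologies.} An \emph{action} $(c,F)$ has an effort cost $c\ge0$ and an output distribution $F$ on $\mathbb R_+$ whose mean $\mu_F$ is at most $\bar y>0$. A \emph{technology} $\cT=(k,\cA)$ consists of a fixed cost $k\ge0$ and a nonempty set of actions. We assume that $\{(c,\mu_F):(c,F)\in\cA\}$ is compact.\footnote{DG assume compactness of $\cA$ in total variation, which implies our condition when outputs are bounded. Our condition gives the worker a best reply to each linear contract, a property their proofs also use. All the technologies in our lower bounds satisfy both conditions.}

\paragraph{Contracts and regulations.} A contract is a measurable map from output to pay. The \emph{contract space} is one of
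\[
\mathbb C_0=\{w: 0\le w(y)\le y\text{ for all }y\},\qquad \mathbb C_+=\{w: w(y)\ge0\text{ for all }y\}.
\]
The first is DG's, and the second drops the firm's limited liability. A \emph{regulation} $\cC$ is a nonempty subset of the contract space. The \emph{minimum piece-rate} (MPR) regulation $\cC_\ell$ contains the contracts with $w(y)\ge\ell y$ for all $y$. A \emph{lottery} $\lambda$ is a random regulation.

\paragraph{Timing.} The regulator commits to a lottery, and Nature picks a technology without seeing the draw. The firm and the worker observe both the technology and the realised regulation. The firm then stays out or proposes an authorised contract. The worker declines it or chooses an action. Outside options are zero.

\paragraph{Payoffs.} An \emph{offer} is a contract $w$ together with an action that maximises the worker's surplus $\E_F[w]-c$ over $\cA$ and makes it nonnegative. Its profit is $\E_F[y-w(y)]-k$. Let $\Pi(\cC,\cT)$ be the supremum of zero and the profits of offers with $w\in\cC$. Ties are resolved against the regulator. Thus the worker's surplus $WS(\cC,\cT)$ is zero if $\Pi=0$, and otherwise is the infimum of his surplus over profit-maximising offers.\footnote{If no offer attains $\Pi>0$, take the smallest limit of his surplus along maximising sequences.}

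\paragraph{Regulator's regret.} An informed regulator obtains $V(\cT)$, the supremum of zero and of profit plus $\alpha$ times the worker's surplus, over all offers with nonnegative profit. The regret is
\[
R(\cC,\cT)=V(\cT)-\Pi(\cC,\cT)-\alpha\,WS(\cC,\cT).
\]
As in DG, an indifferent firm stays out, although the informed regulator could keep her in. Our lower bounds use this convention, as theirs does. Our upper bounds do not need it.

\paragraph{Regulator's objective.} A lottery is \emph{optimal} if it minimises the worst-case regret\footnote{We require $\Pi(\cC,\cT)$ to be a measurable function of the draw for each $\cT$. If $R$ is not measurable, the expectation is an upper integral. The proofs only use measurable bounds on $R$.}
\[
WCR(\lambda)=\sup_{\cT}\E_\lambda\big[R(\cC,\cT)\big].
\]
DG's Theorem~1 states that, in $\mathbb C_0$, the minimum over deterministic regulations is $\bar R$ and is attained by $\cC_{\ell^\star_\alpha}$.

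\section{Optimal Random Regulation}\label{sec:main}

\subsection{Main Result}

Write $\beta=1/\alpha$, and describe an MPR regulation by the \emph{cap} $P=1-\ell$ that it places on the firm's share. The optimal distribution of the cap is built from four functions. They depend on $\beta\in(0,2/7]$ and on a target $r\in[1/e,1/2]$ for $WCR/(\alpha\bar y)$. First, let
\begin{equation}\label{eq:phi}
\phi(p)=\begin{cases}r&\text{if }p\le r,\\ p\,\big(1+\ln(r/p)\big)&\text{if }p>r,\end{cases}
\end{equation}
and let $\bar p$ be the unique solution in $[r,1]$ of $\phi(p)=1-p$. Next, let $h=0$ on $[\bar p,1]$ and
\begin{equation}\label{eq:h}
h(p)=(1-p)^{-\beta}\int_p^{\bar p}\big(1+\phi'(t)\big)(1-t)^{\beta-1}\dd t\qquad(0\le p<\bar p).
\end{equation}
Finally, for $\gamma\in[0,1]$, write $\omega(\gamma)=1-\beta+\beta\gamma$ and define
\begin{align}
\Delta(\gamma)&=\max_{r\le a\le b\le1}\Big\{\int_a^b\Big[\beta h-\Big(1-\frac ap\Big)(\gamma+h)\Big]\dd p-\Big(1-\frac ab\Big)\int_b^1\big[\gamma+(1-\beta)h\big]\dd p\Big\},\label{eq:Delta}\\
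Q(\gamma)&=1-\omega(\gamma)^{-\alpha}\Big[\big(1-\beta h(0)\big)^\alpha+\int_\gamma^1\Delta'(t)\,\omega(t)^{\alpha-1}\dd t\Big].\label{eq:Q}
\end{align}
The function $\Delta$ is convex, so $\Delta'$ exists almost everywhere.

Call $(\beta,r)$ a \emph{root} if $Q(0)=0$. At a root, $Q$ maps $[0,1-h(r)]$ increasingly onto $[0,r]$ (Lemma~\ref{lem:lottery}). Then
\begin{equation}\label{eq:H}
H(p)=\begin{cases}1-Q^{-1}(p)&\text{if }p\le r,\\ h(p)&\text{if }p\ge r\end{cases}
\end{equation}
is the survival function of an atomless distribution with support $[0,\bar p]$.

\begin{theorem}\label{thm:main}
Let the contract space be $\mathbb C_0$. There is exactly one root of the form $(1/\alpha^\star,1/e)$, and $7/2<\alpha^\star<4$. For each $\alpha\ge\alpha^\star$ there is exactly one root of the form $(1/\alpha,\rho(\alpha))$. Let $\lambda^\star_\alpha$ impose $\cC_{1-P}$, where $\Pr(P>p)=H(p)$ at that root. For $1\le\alpha<\alpha^\star$, set $\rho(\alpha)=1/e$ and $\lambda^\star_\alpha=\lambda^\star_{\alpha^\star}$. Then, for every $\alpha\ge1$:
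\begin{enumerate}[(i)]
\item Every lottery has worst-case regret at least $\alpha\rho(\alpha)\bar y$.
\item The lottery $\lambda^\star_\alpha$ attains this bound.
\item If $\alpha>1$, then $\alpha\rho(\alpha)\bar y<\bar R$. On $[\alpha^\star,\infty)$, $\rho$ increases strictly to the solution $\rho_\infty\approx0.387$ of
\[
\int_0^1\frac{(1-t-\phi(t))^+}{(1-t)^2}\dd t=r .
\]
\end{enumerate}
\end{theorem}

The following table compares the two minimax regrets, divided by $\alpha\bar y$.
\begin{center}
\begin{tabular}{lccccc}
\hline
$\alpha$&$1$&$2$&$3$&$7/2$&$\to\infty$\\
\hline
Deterministic (DG)&0.368&0.404&0.430&0.438&0.500\\
Random (Theorem~\ref{thm:main})&0.368&0.368&0.368&0.368&0.387\\
\hline
\end{tabular}
\end{center}

\subsection{Proof Sketch}

Normalise $\bar y=1$ and divide regrets by $\alpha$.

\paragraph{Step 1: From contracts to demand curves.} Suppose that the firm keeps a share $p$ of output, and let $D(p)$ be the expected output that the worker then chooses. His surplus is $\int_p^1D$. The firm thus resembles a monopolist with demand $D$, fixed cost $k$ and price cap $P$. Under an MPR regulation, access to nonlinear contracts cannot lower her profit or push his surplus below $\int_P^1D$. Conversely, suppose that output is binary and revenue $pD(p)$ is nondecreasing. Then any regulation acts like a cap. The game therefore reduces to one between a random cap and a pair $(D,k)$.

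\paragraph{Step 2: Nature's problem.} Let $q$ be the cap above which the firm hires, and let $\gamma=\Pr(P\le q)$. Below $q$, Nature makes output as large as she can without creating a profit. Optimising this part turns the target $r$ into the allowance $\phi(q)$ for the regret generated above $q$.

Above $q$, Nature can hold output constant or let it fall. A fall wastes surplus, which raises regret. It also reduces the firm's rent, which lowers regret. Against the candidate lottery, her best plan lets output fall on at most one interval $[a,b]$, just fast enough to keep revenue constant. Her gain from doing so is $\Delta(\gamma)$.

\paragraph{Step 3: Equalising regret.} Regret equals $r$ at every break-even point $q\le\bar p$ when
\begin{equation}\label{eq:equal}
\gamma(1-q)+\Delta(\gamma)+(1-\beta)\int_q^1H=\phi(q),\qquad\gamma=1-H(q).
\end{equation}
We solve this equation from the top down. For $q\ge r$ the term $\Delta$ vanishes, and the solution is $h$. For $q\le r$ it becomes a linear differential equation for the quantile function, with solution $Q$. The condition $Q(0)=0$ says that the probabilities sum to one. Finally, the equation obeys a comparison principle: any lottery with regret at most $r$ has a survival function above $H$. This gives the lower bound.

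\subsection{Characteristics of Optimal Lotteries}

When $\alpha$ is large, the amount of randomness in Theorem~\ref{thm:main} is necessary.

\begin{theorem}\label{thm:unique}
Let the contract space be $\mathbb C_0$ and let $\alpha\ge\alpha^\star$. Under every optimal lottery, $1-\inf_{w\in\cC}w(\bar y)/\bar y$ has the survival function $H$ in \eqref{eq:H}. In particular, $\lambda^\star_\alpha$ is the only optimal lottery over MPR regulations, and no lottery with finite support is optimal.
\end{theorem}

When $\alpha$ is small, a much simpler rule also works.

\begin{proposition}\label{prop:uniform}
If $1\le\alpha\le2$, drawing the minimum piece rate uniformly from $[0,1]$ is optimal in both contract spaces.
\end{proposition}

\subsection{Taking Stock}

Against a known rate, Nature can place the firm's break-even point exactly at the cap, or concentrate all distortion just below it. A random rate makes each of these choices succeed only for some draws. What randomisation cannot remove is the technology on which every contract yields at most zero profit. It costs $\alpha\bar y/e$ under any regulation, and for $\alpha\le\alpha^\star$ the regulator can hold every other technology to this level.

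The optimal lottery does not depend on $\bar y$. Moreover, our lower bounds only use binary outputs and effort costs that increase with the probability of success. The value in Theorem~\ref{thm:main} is therefore unchanged if the regulator knows that actions are ordered by the monotone likelihood ratio. The formula $\alpha\bar y/e$ also covers the weights that DG leave aside.

\begin{proposition}\label{prop:small}
If $0\le\alpha\le1$, then in both contract spaces laissez-faire is optimal among all lotteries, with worst-case regret $\alpha\bar y/e$.
\end{proposition}

\section{Removing the Firm's Limited Liability}\label{sec:LL}

In $\mathbb C_+$ the regulator can require pay when output is zero. They can set a minimum wage, or let the firm trade a higher wage for a lower piece rate. The benchmark $V$ is now computed over $\mathbb C_+$ as well.

\begin{theorem}\label{thm:LL}
Let the contract space be $\mathbb C_+$ and let $\alpha\ge1$.
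\begin{enumerate}[(i)]
\item Every deterministic regulation has worst-case regret at least $\bar R$, and $\cC_{\ell^\star_\alpha}$ attains $\bar R$.
\item The worst-case regret of $\lambda^\star_\alpha$ is still $\alpha\rho(\alpha)\bar y$. This lottery is optimal if and only if $\alpha\le\alpha^\star$.
\item If $\alpha>\alpha^\star$, no lottery improves on $\lambda^\star_\alpha$ by more than $3\%$, or by more than $\bar y/(2(\alpha-1)^2)$.
\end{enumerate}
\end{theorem}

Part (i) follows from a dichotomy on a single action set. Either the regulation holds the firm's revenue to a critical level, and a fixed cost at that level shuts her down. Or it lets her earn more, and she can do so only by inducing the least productive action. Both cases cost at least $\bar R$, whatever form the contracts take.

Part (ii) shows that fixed wages can complement randomisation. When $\alpha>\alpha^\star$, some of Nature's best replies leave the firm indifferent over a range of shares, and she picks the one that is worst for the worker. Attaching a small wage to her higher shares reverses that choice. Doing so with small probability has a second-order cost, while Nature must bear a first-order cost to undo it.

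\section{Concluding Remarks}

Minimum piece rates remain the optimal instrument when the regulator can randomise, but a fixed rate is no longer optimal once the worker carries more weight than the firm. For $\alpha\le\alpha^\star$, we have the exact minimax regret with no restriction on either the lottery or the nonnegative contracts. For $\alpha>\alpha^\star$, we have it in DG's contract space. With unrestricted fixed wages in that range, the value is strictly smaller and we have only bounded it. Finding it would require solving a game in which the regulator randomises over schedules linking the wage to the piece rate.

\appendix

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:unique}}\label{app:main}

By scaling, take $\bar y=1$. \emph{Normalised} payoffs and regrets are divided by $\alpha$. Lemmas~\ref{lem:verify}--\ref{lem:general} apply to both contract spaces.

\subsection{The Regret of a Random Cap}

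Call $d:[q,1]\to[0,1]$ \emph{regular} if $d$ is nonincreasing and $x(p)=p\,d(p)$ is nondecreasing. If $q=0$, we set $d(0)=d(0+)$. Then $x$ is Lipschitz and $0\le x'\le d$ almost everywhere.

Given $\gamma\ge0$ and a nonincreasing $H:[q,1]\to[0,1]$, define
\[
J(d)=\int_q^1\big[d(\gamma+H)-\beta x'H\big]\dd p,
\]
and let $W$ solve
\begin{equation}\label{eq:ode}
-W'=\gamma+(1-\beta)H+(\beta H-W/p)^+,\qquad W(1)=0 .
\end{equation}
The right side is nonnegative, and Lipschitz in $W$ away from $p=0$. So the solution is unique and nonnegative. It satisfies $-W'\le\gamma+H$, and hence extends continuously to $0$ if $q=0$.

\begin{lemma}\label{lem:verify}
For every regular $d$,
\[
J(d)=d(q)W(q)-\int_q^1\big[x'(\beta H-W/p)^++(d-x')(W/p-\beta H)^+\big]\dd p .
\]
\end{lemma}
\begin{proof}
Since $d'=(x'-d)/p$, equation \eqref{eq:ode} gives
\[
d(\gamma+H)-\beta x'H+(dW)'=-\beta x'H+(x'-d)W/p+d\min\{\beta H,W/p\}.
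\]
The right side is $-x'(\beta H-W/p)$ if $\beta H\ge W/p$, and $-(d-x')(W/p-\beta H)$ otherwise. Integrate, taking a limit at the lower end if $q=0$.
\end{proof}

Now fix a technology. For $p\in[0,1]$, let
\[
U(p)=\max\Big\{0,\ \max_{(c,F)\in\cA}\big[(1-p)\mu_F-c\big]\Big\}.
\]
Let $D(p)$ be the largest mean of an action attaining $U(p)$, or $0$ if there is none. The function $U$ is convex, $-D(p)$ is a subgradient at $p$, and $U(1)=0$. So $D$ is nonincreasing and $U(p)=\int_p^1D$. Define
\[
x(p)=\sup_{t\le p}tD(t),\qquad d(p)=x(p)/p,\qquad q=\max\{p\in[0,1]:x(p)\le k\}.
\]
For $p<p'$ we have $x(p')\le\max\{x(p),p'D(p)\}\le p'd(p)$. Hence $d$ is regular, and clearly $D\le d$.

We use two facts repeatedly. First, $V\le\alpha(U(0)-k)^+$, because profit is nonnegative and $\alpha\ge1$. Second, if $P>q$, then
\begin{equation}\label{eq:payoff}
\Pi(\cC_{1-P},\cT)\ge x(P)-k>0\qquad\text{and}\qquad WS(\cC_{1-P},\cT)\ge U(P).
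\end{equation}
The first inequality uses linear contracts. The last holds because every authorised contract pays at least $(1-P)y$.

\begin{lemma}\label{lem:bound}
Let $P\in[0,1]$ have survival function $H$, and let $\beta\in(0,1]$ and $r\in[1/e,1/2]$. The normalised expected regret of $\cC_{1-P}$ is zero if $U(0)\le k$. Otherwise it is at most
\[
B=U(0)-k-\E\Big[\mathbf 1_{\{P>q\}}\big(\beta(x(P)-k)+U(P)\big)\Big].
\]
If $q=1$, then $B\le1/e$. If $q<1$, let $W$ solve \eqref{eq:ode} with $\gamma=1-H(q)$. Then $W(q)\le\phi(q)$ implies $B\le r-S$, where
\[
S=\int_q^1\big[(d-D)H+x'(\beta H-W/p)^+\big]\dd p\ \ge 0.
\]
\end{lemma}
\begin{proof}
The first claim follows from the two facts above. On $[0,q]$ we have $D(p)\le\min\{1,k/p\}$. If $q=1$, this gives $B\le k\,(\ln(1/k))^+\le1/e$.

If $q<1$, then $k=x(q)=qm$, where $m=d(q)\le1$. By Fubini's theorem,
\begin{equation}\label{eq:B}
B=\int_0^qD-k+\int_q^1\big[D(\gamma+H)-\beta x'H\big]\dd p .
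\end{equation}
The first two terms sum to at most $qm\ln(1/m)$. Lemma~\ref{lem:verify} then gives
\[
B\le qm\ln(1/m)+m\phi(q)-S.
\]
If $q\le r$, the right side is at most $rm(1+\ln(1/m))-S$. If $q>r$, it equals $qm(1+\ln(r/(qm)))-S$. Both are at most $r-S$, since $1+\ln z\le z$.
\end{proof}

Note that $B$ is nonincreasing in $\beta$ for a fixed distribution of $P$.

\subsection{The Candidate Lottery}

In this subsection, $\beta\in(0,2/7]$ and $r\in[1/e,1/2]$. The function $p+\phi(p)$ is strictly increasing on $[0,1]$, so $\phi(p)\le1-p$ exactly when $p\le\bar p$. Also $r=\bar p\,e^{1/\bar p-2}$, so $\bar p$ is continuous and decreasing in $r$. Write $g=-h'$.

\begin{lemma}\label{lem:h}
\begin{enumerate}[(a)]
\item On $[0,\bar p]$, $(1-h(p))(1-p)+(1-\beta)\int_p^1h=\phi(p)$.
\item On $[0,r]$, $1-\beta h(p)=(1-\beta h(0))(1-p)^{-\beta}>0$.
\item On $(r,\bar p)$, $1/(1+\beta)\le g(p)\le1/p$, and $\kappa(p)=\beta p\,g(p)-h(p)$ is strictly increasing.
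\item $h(0)=1-r+(1-\beta)\int_0^1(1-t-\phi(t))^+(1-t)^{\beta-2}\dd t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:h} gives $(1-p)g=1+\phi'-\beta h$. So the two sides of (a) have the same derivative, and they agree at $\bar p$. Part (b) follows from $\phi'=0$ on $[0,r]$, together with $h(0)<1/\beta$. Part (d) is an integration by parts in \eqref{eq:h}.

On $(r,\bar p)$ we have $1+\phi'=\phi/p\le(1-p)/p$, which gives $g\le1/p$. Differentiating again gives $(1-p)g'=(1+\beta)g-1/p$. Therefore
\[
(1-p)^{1+\beta}g(p)=\frac{(1-\bar p)^{1+\beta}}{\bar p}+\int_p^{\bar p}\frac{(1-t)^\beta}{t}\dd t\ \ge\ \frac{(1-p)^{1+\beta}}{1+\beta}.
\]
Finally,
\[
(1-p)\kappa'=(1+\beta)(1-p+\beta p)\,g-\beta\ge(1-\beta)(1-p)>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Delta}
Let $W$ solve \eqref{eq:ode} on $[r,1]$ with $H=h$.
\begin{enumerate}[(a)]
\item $W(r)=\gamma(1-r)+\Delta(\gamma)+(1-\beta)\int_r^1h$.
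\item $\Delta$ is convex and nonnegative, and $-(1-r)+r\ln(1/r)\le\Delta'\le0$.
\item If $\gamma\ge\beta$, then $W(p)=\gamma(1-p)+(1-\beta)\int_p^1h$ and $\Delta(\gamma)=0$.
\item If $\gamma=0$ and $r<1/2$, then $W<\beta ph$ on a left neighbourhood of $\bar p$.
\item $\displaystyle\Delta(0)\le\min\Big\{\frac{2\beta^3}{3(1-\beta)^2},\ \frac{3\beta^2}{8e(1-\beta)}\Big\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $d_{a,b}$ equal $1$ up to $a$, $a/p$ on $[a,b]$, and $a/b$ after $b$. It is regular. With $q=r$, the maximand in \eqref{eq:Delta} is $J(d_{a,b})-J(1)$, where $J(1)=\gamma(1-r)+(1-\beta)\int_r^1h$. Lemma~\ref{lem:verify} gives $J(d_{a,b})\le W(r)$. Equality holds if, up to a null set, $(a,b)$ is the set on which $Y=W-\beta ph$ is negative.

So it suffices to show that this set is an interval up to a null set. It lies below $\bar p$. At a zero of $Y$ in $(r,\bar p)$ we have $Y'=\kappa-\gamma$. Let $(a_1,b_1)$ and $(a_2,b_2)$ be two components with $b_1\le a_2$. Then $Y'(b_1)\ge0\ge Y'(a_2)$, so $\kappa(b_1)\ge\kappa(a_2)$. By Lemma~\ref{lem:h}(c), $b_1=a_2$. Thus any two components are adjacent, as required.

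(b) The maximand is affine in $\gamma$ with slope $-\int_r^1(1-d_{a,b})$, and $r/p\le d_{a,b}\le1$. It vanishes when $a=b$.

(c) Since $g\le1/p$, we have $ph(p)\le p\ln(1/p)\le1-p$. The displayed function is therefore at least $\beta ph$, so it solves \eqref{eq:ode}. Now apply (a).

(d) We have $W(p)\le\int_p^1h\le(\bar p-p)h(p)$, and $h>0$ below $\bar p$.

(e) If $r=1/2$, then $\Delta=0$. Otherwise, by (d), the maximum at $\gamma=0$ is attained with $b=\bar p$. Integrating by parts,
\[
\Delta(0)=\int_a^{\bar p}\big[a\ln(p/a)-(1-\beta)(p-a)\big]g(p)\dd p .
\]
Put $p=ae^u$. The bracket is at most $a[\beta u-(1-\beta)u^2/2]$, and $g\dd p\le\dd u$. With $v=\min\{\ln(1/a),\,2\beta/(1-\beta)\}$ we have $a\le e^{-v}$, so
\[
\Delta(0)\le e^{-v}\big[\beta v^2/2-(1-\beta)v^3/6\big].
\]
For the first bound use $e^{-v}\le1$ and maximise over $v$. For the second use $ve^{-v}\le1/e$ and do the same.
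\end{proof}

By dominated convergence, $h$ is continuous in $(\beta,r,p)$. Hence $\Delta$ is continuous in $(\beta,r,\gamma)$. Integrating \eqref{eq:Q} by parts shows that $Q(0)$ is continuous in $(\beta,r)$. Next,
\[
(1-\beta)^\alpha Q(0)=(1-\beta)^\alpha-(1-\beta h(0))^\alpha+\int_0^\beta(-\Delta')\,\omega^{\alpha-1}.
\]
The integral lies between $0$ and $\Delta(0)\omega(\beta)^{\alpha-1}\le e^\beta\Delta(0)(1-\beta)^{\alpha-1}$. By convexity, $(1-\beta h(0))^\alpha\ge(1-\beta)^\alpha+(1-\beta)^{\alpha-1}(1-h(0))$. Therefore
\begin{equation}\label{eq:sign}
h(0)>1\ \Rightarrow\ Q(0)>0,\qquad\qquad 1-h(0)>e^\beta\Delta(0)\ \Rightarrow\ Q(0)<0 .
\end{equation}

\begin{lemma}\label{lem:lottery}
Suppose that $\gamma_r:=1-h(r)>\beta$ and $q_0:=Q(0)\ge0$. This holds at every root. Then $Q$ maps $[0,\gamma_r]$ increasingly onto $[q_0,r]$. Let $H=1$ on $[0,q_0]$, and define $H$ by \eqref{eq:H} on $[q_0,1]$. Then \eqref{eq:equal} holds for $q\in[q_0,\bar p]$. Moreover, every technology with $q\ge q_0$ has $B\le r$, and has $B\le r-S$ if $q<1$.
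\end{lemma}
\begin{proof}
At a root, \eqref{eq:sign} gives $h(0)\le1$. Lemma~\ref{lem:h}(b) then gives
\[
\gamma_r\ge(1-\beta)\ln\frac1{1-r}\ge\frac57\ln\frac{e}{e-1}>\frac27\ge\beta .
\]

Now assume the hypotheses. Since $\Delta=0$ on $[\beta,1]$, Lemma~\ref{lem:h}(b) gives $Q(\gamma_r)=r$. The function $Q$ is Lipschitz, and almost everywhere
\[
\omega Q'=1-Q+\Delta'\ge r+r\ln(1/r)-Q .
\]
So $Q$ decreases strictly as $\gamma$ moves left from $\gamma_r$.

For $q\in[r,\bar p]$, \eqref{eq:equal} is Lemma~\ref{lem:h}(a). For $q=Q(\gamma)\le r$, the derivative of its left side with respect to $\gamma$ is $1-Q+\Delta'-\omega Q'=0$. So \eqref{eq:equal} holds there too.

By Lemma~\ref{lem:bound}, it remains to prove $W(q)\le\phi(q)$ for $q\in[q_0,1)$, with $\gamma=1-H(q)$. If $q\ge r$, then $\gamma>\beta$. Lemma~\ref{lem:Delta}(c) gives $W(q)=\phi(q)$ for $q\le\bar p$, and $W(q)=1-q\le\phi(q)$ for $q\ge\bar p$.

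If $q<r$, consider on $[q,r]$ the function
\[
\widetilde W(p)=\gamma(1-p)+\Delta(\gamma)+(1-\beta)\int_p^1H .
\]
It equals $W$ at $r$ by Lemma~\ref{lem:Delta}(a). It is nondecreasing in $\gamma$ by Lemma~\ref{lem:Delta}(b). Using \eqref{eq:equal} at $q_0$, we get
\[
\widetilde W(p)\ge\Delta(0)+(1-\beta)\int_p^1H=r-(1-\beta)\int_{q_0}^pH\ge r-(1-\beta)p\ge\beta pH(p).
\]
Thus $\widetilde W$ solves \eqref{eq:ode}, and $W(q)=\widetilde W(q)=r$ by \eqref{eq:equal}.
\end{proof}

\subsection{Lower Bounds}

Let $D:[0,1]\to(0,1]$ be continuous and nonincreasing, and extend it by constants to $\mathbb R$. Let $\cA_D$ contain, for each $t\in[0,1]$, the action with outputs in $\{0,1\}$, mean $D(t)$ and cost $(1-t)D(t)-\int_t^1D$. The action $t=1$ is costless, so the worker accepts every contract.

Given a contract $w$, put $p=1-w(1)+w(0)$. Action $t$ gives the worker
\[
w(0)+\int_p^1D-\int_p^t\big(D(s)-D(t)\big)\dd s .
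\]
So his only best reply has mean $D(p)$, and the profit is $pD(p)-w(0)-k$. If $k\le1$ and $D(k)=1$, the contract $(1-k)y$ gives him the whole maximal surplus. In that case
\[
V(k,\cA_D)=\alpha\Big(\int_0^1D-k\Big).
\]

For $r\in(0,1]$ and $q\in[0,1]$, let $\cT_q=(k,\cA_D)$, where
\[
m_q=\min\{1,r/q\},\qquad k=qm_q,\qquad D(p)=\max\big\{m_q,\min\{1,k/p\}\big\},
\]
with $m_0=1$ and $D(0)=1$. If $p\le q$, the profit is at most zero. If $p>q$, the worker takes the costless action, whose mean is $m_q$. Define
\[
p_q(w)=1-w(1)+w(0)-w(0)/m_q,
\]
so that $p_q(w)\le\min\{p,1\}$. Then $w$ is strictly profitable exactly when $p_q(w)>q$. In that case the profit is $m_q(p_q(w)-q)$ and the worker's surplus is $m_q(1-p_q(w))$.

For a regulation $\cC$, let $P_q=\sup_{w\in\cC}p_q(w)$. It is nonincreasing in $q$, because $m_q$ is nonincreasing and $w(0)\ge0$. Define the \emph{effective cap}
\[
P(\cC)=\sup\big(\{0\}\cup\{q:P_q>q\}\big).
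\]
It is measurable in the draw, because $P_q>q$ means $\Pi(\cC,\cT_q)>0$. If $\cC\subset\mathbb C_0$, it equals $1-\inf_{w\in\cC}w(1)$.

\begin{lemma}\label{lem:general}
\begin{enumerate}[(a)]
\item Every lottery has $WCR\ge\alpha/e$.
\item Let $\beta\le2/7$ and $r\in[1/e,1/2]$. Suppose that $WCR(\lambda)\le\alpha r$, and let $\widehat H$ be the survival function of the effective cap. Then $\widehat H\ge h$ on $[0,1)$. In particular, $h(0)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $r=1/e$ and $q=1$. No contract is strictly profitable in $\cT_1$, and $V=\alpha r\ln(1/r)=\alpha/e$.

(b) Write $P=P(\cC)$. Against $\cT_q$, the regulator's payoff is zero if $q>P$. If $q<P$, then $P_q\ge P$, so the normalised payoff satisfies
\[
m_q\big[\beta(P_q-q)+1-P_q\big]\le m_q\big[\beta(P-q)+1-P\big].
\]
Hence, if $q$ is not an atom of $P$, the normalised regret is at least
\[
qm_q\ln(1/m_q)+m_q\Big[(1-\widehat H(q))(1-q)+(1-\beta)\int_q^1\widehat H\Big].
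\]
This is at most $r$ exactly when the bracket is at most $\phi(q)$. By right-continuity, the latter inequality holds for all $q<1$.

Put $Z=h-\widehat H$. By Lemma~\ref{lem:h}(a), $Z(q)(1-q)\le(1-\beta)\int_q^1Z$ for $q<\bar p$. Also $Z\le0$ on $[\bar p,1)$. Thus $\sup Z^+\le(1-\beta)\sup Z^+$, and so $Z\le0$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $(\beta,r)$ be a root and let the contract space be $\mathbb C_0$. If $WCR(\lambda)\le\alpha r$, then the effective cap has survival function $H$, and $WCR(\lambda)=\alpha r$.
\end{lemma}
\begin{proof}
Put $Z=H-\widehat H$. Lemma~\ref{lem:general}(b) gives $Z\le0$ on $[r,1)$. Fix $q<r$, and let $(a,b)$ attain the maximum in \eqref{eq:Delta} for $\gamma=1-H(q)$. Write $d=d_{a,b}$ on $[0,1]$ and $x=pd$, and consider the technology $(q,\cA_d)$. Its benchmark is $\alpha(\int_0^1d-q)$, since $d(q)=1$.

Take a regulation with effective cap $P$. As $x$ is continuous and nondecreasing, $\Pi=(x(P)-q)^+$, which is positive exactly when $P>q$. In that case, authorised contracts with $1-w(1)\to P$ are eventually optimal, or form a maximising sequence if there is no optimum. So $WS=\int_P^1d$. As in \eqref{eq:B}, the normalised expected regret is therefore exactly
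\begin{equation}\label{eq:test}
(1-\widehat H(q))\int_q^1d+\int_q^1(d-\beta x')\widehat H .
\end{equation}
With $H$ in place of $\widehat H$, this expression equals $r$, by \eqref{eq:equal} and the choice of $(a,b)$. Hence
\[
Z(q)\int_q^1d\ \le\ \int_q^1(d-\beta x')Z\ \le\ (1-\beta)\int_q^rZ^+ .
\]
The last step uses $d-\beta x'\ge(1-\beta)d>0$, and $d=x'=1$ on $[q,r]$. Since $\int_q^1d\ge r-q$, we obtain $\sup Z^+\le(1-\beta)\sup Z^+$. So $Z\le0$ on $[0,1)$.

At $q=0$ we have $Z(0)=1-\widehat H(0)\ge0$. The first inequality above then forces $Z=0$ almost everywhere, and right-continuity gives $\widehat H=H$. Consequently \eqref{eq:test} equals $r$.
\end{proof}

\subsection{Completion of the Proofs}

By Lemmas~\ref{lem:lottery} and~\ref{lem:tight}, at any root the minimax regret in $\mathbb C_0$ is $\alpha r$, and $H$ is the only optimal survival function. In particular, each $\beta$ has at most one root.

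\paragraph{Monotonicity.} At $r=1/2$ we have $\Delta=0$ and $h(0)=(1-2^{-\beta})/\beta<1$. So $Q(0)<0$ there, and every root has $r<1/2$.

Let $(\beta,r)$ and $(\beta',r')$ be roots with $\beta<\beta'$. Since $B$ is nonincreasing in $\beta$, the lottery of the first root has normalised regret at most $r$ at $\beta'$. Hence $r'\le r$. If $r'=r$, Lemma~\ref{lem:tight} would make the two survival functions equal. But \eqref{eq:h} shows that $h(r)$ is strictly decreasing in $\beta$. So $r'<r$.

\paragraph{Existence.} At $r=1/e$, with $z=1-1/e$,
\[
h(0)=\frac{1-z^\beta}{\beta}+z^\beta\sum_{n\ge1}\frac{z^n}{n(n+\beta)} .
\]
The terms with $n>10$ sum to less than $2\cdot10^{-4}$. Keeping ten terms gives $1.0011\ldots$ at $\beta=1/4$ and $0.9745\ldots$ at $\beta=2/7$. Since $h(0)$ is decreasing in $\beta$, \eqref{eq:sign} gives $Q(0)>0$ for all $\beta\le1/4$. At $\beta=2/7$, Lemma~\ref{lem:Delta}(e) gives
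\[
e^\beta\Delta(0)\le e^{2/7}\cdot\frac{3}{70e}<0.022<1-h(0),
\]
so $Q(0)<0$.

There is therefore a root $(\beta^\star,1/e)$ with $1/4<\beta^\star<2/7$, and it is unique by monotonicity. For $\beta<\beta^\star$, it follows that $Q(0)>0$ at $r=1/e$. So there is a root with $r\in(1/e,1/2)$.

This proves Theorem~\ref{thm:unique}, and parts (i) and (ii) of Theorem~\ref{thm:main} for $\alpha\ge\alpha^\star$. For $\alpha<\alpha^\star$, part (i) is Lemma~\ref{lem:general}(a), and part (ii) follows because $B$ is nonincreasing in $\beta$.

\paragraph{Part (iii).} We have shown that $\rho$ is strictly increasing on $[\alpha^\star,\infty)$. At a root, \eqref{eq:sign} gives
\begin{equation}\label{eq:near}
0\le1-h(0)\le e^\beta\Delta(0).
\end{equation}
So $h(0)\to1$ as $\beta\to0$. The formula in Lemma~\ref{lem:h}(d) extends continuously to $\beta=0$ and is strictly decreasing in $r$. This yields the equation for $\rho_\infty$.

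At $(0,\rho_\infty)$, \eqref{eq:h} gives $1=h(0)\le-\ln(1-\bar p)$. Hence
\begin{equation}\label{eq:pbar}
\bar p\ge1-1/e\quad\text{whenever }r\le\rho_\infty,
\end{equation}
and $\rho_\infty<0.42$ follows from $r=\bar p\,e^{1/\bar p-2}$. Finally, $\bar R/\alpha=e^{-\beta}/(2-\beta)$ is strictly decreasing on $(0,1]$. It equals $1/e$ at $\beta=1$ and exceeds $0.43$ at $\beta=2/7$. Thus $\rho(\alpha)<\bar R/\alpha$ for all $\alpha>1$.\qed

\section{Proof of Theorem~\ref{thm:LL}}\label{app:LL}

\begin{proof}[Proof of part (i)]
Let $P=1/(2-\beta)=1-\ell^\star_\alpha$, $m=e^{-\beta}$ and $r=mP=\bar R/\alpha$.

For the lower bound, consider $\cT_P=(r,\cA_D)$, for which $\int_0^1D=m+\beta r$. If no authorised contract is strictly profitable, the normalised regret is $m+\beta r-r=r$. Otherwise, use the technology $(0,\cA_D)$. There $\Pi>r$, and every offer with profit above $r$ induces the costless action. So $WS=m-\Pi$, and the normalised regret is
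\[
m+\beta r-\beta\Pi-(m-\Pi)=\beta r+(1-\beta)\Pi\ge r .
\]

For the upper bound, fix any technology and put $z=x(P)\le P$. Then $\int_0^PD\le z+z\ln(P/z)$, and $U(P)\le z(1-P)/P=(1-\beta)z$. If $z>k$, then by \eqref{eq:payoff} the normalised regret is at most $\int_0^PD-k-\beta(z-k)$. If $z\le k$, it is at most $(U(0)-z)^+$. Both expressions are at most $z\ln(P/z)+(1-\beta)z$, whose maximum over $z$ is $Pe^{-\beta}=r$.
\end{proof}

\begin{proof}[Proof of part (ii)]
The upper bound for $\lambda^\star_\alpha$ was proved for both contract spaces. For $\alpha\le\alpha^\star$, it matches Lemma~\ref{lem:general}(a).

Now let $\alpha>\alpha^\star$ and $r=\rho(\alpha)$. Under $\lambda^\star_\alpha$ the firm never hires in $\cT_{\bar p}$. The normalised regret is then $r\ln(\bar p/r)+r(1-\bar p)/\bar p=r$, so the upper bound is attained. We construct a better lottery by mixing $\lambda^\star_\alpha$ with two others. All regrets below are normalised, and so are at most $1$. We ignore technologies with $U(0)\le k$, which have zero regret.

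\emph{Step 1: A lottery for high break-even points.} By Lemma~\ref{lem:Delta}(d) and continuous dependence of $W$ on $\gamma$, there are $r<a<b<\bar p$ and $\delta,\gamma_0>0$ such that
\[
\beta h-W/p\ge\delta\quad\text{on }[a,b]\quad\text{whenever }\gamma\le\gamma_0 .
\]
Take $r'\in(1/e,r)$ close to $r$, and let $q_0$ be the value of $Q(0)$ at $(\beta,r')$. It is positive, since $Q(0)>0$ at $1/e$ and $r$ is the only root. It tends to $0$ as $r'\to r$. We can therefore fix $r'$ so that $1-H(q_0)\le\gamma_0$, $q_0<a$, and Lemma~\ref{lem:lottery} applies at $(\beta,r')$. That lemma gives a lottery $\lambda'$ with regret at most $r'$ on all technologies with $q\ge q_0$.

\emph{Step 2: A lottery with a fixed wage.} Let $\lambda^\varepsilon$ draw $P$ from $H$ and authorise the contracts
\[
(1-p)y\quad\big(0\le p\le\min\{P,a\}\big)\qquad\text{and}\qquad(1-p)y+\varepsilon\quad(0\le p\le P).
\]
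If $x(P)>k+\varepsilon$, the firm hires and the normalised payoff is at least $\beta(x(P)-k-\varepsilon)+U(P)$. So the regret of $\lambda^\varepsilon$ is at most $\varepsilon$ plus the value of $B$ for the fixed cost $k+\varepsilon$. It is therefore at most $r+\varepsilon$ on every technology.

\emph{Step 3: The wage helps against near-worst cases.} Suppose that $q<q_0$ and $B>r-\delta\varepsilon$, where $B$ refers to $\lambda^\star_\alpha$. Then $S<\delta\varepsilon$ by Lemma~\ref{lem:lottery}. Since $S\ge\delta(x(b)-x(a))$, we get $x(b)-\varepsilon<x(a)$.

For small $\varepsilon$ we also have
\[
r/2\le B\le U(0)\le\int_0^1\min\{1,x(1)/p\}\dd p .
\]
So $x(1)\ge z$ for a constant $z>0$ that depends only on $r$, and hence $d\ge z$. Then $S\ge(z-D(b))\int_b^{\bar p}h$, which gives $D(b)\ge z/2$ for small $\varepsilon$.

Consider a draw $P\in(a,b)$. We have $U(p)>0$ for all $p\le P$, so the wage changes neither the worker's participation nor his best replies. A contract with the wage thus earns at most $x(b)-\varepsilon-k<x(a)-k$, and the firm avoids it. She earns $x(a)-k>0$, and the worker gets at least
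\[
U(a)\ge U(P)+(P-a)z/2 .
\]
This improves the bound in Step~2 by $\eta=\frac z2\E[(P-a)\mathbf 1_{\{a<P<b\}}]>0$. The constant $\eta$ depends neither on $\varepsilon$ nor on the technology.

\emph{Step 4: Mixing.} Give $\lambda^\varepsilon$ weight $\varepsilon$, give $\lambda'$ weight $\varepsilon^{3/2}$, and give $\lambda^\star_\alpha$ the rest. For small $\varepsilon$, the regret minus $r$ is at most
\[
\begin{cases}
\varepsilon^2-(r-r')\varepsilon^{3/2}&\text{if }q\ge q_0,\\
-\delta\varepsilon/2+\varepsilon^2+\varepsilon^{3/2}&\text{if }q<q_0\text{ and }B\le r-\delta\varepsilon,\\
\varepsilon(\varepsilon-\eta)+\varepsilon^{3/2}&\text{otherwise.}
\end{cases}
\]
All three bounds are negative for small $\varepsilon$, and none depends on the technology.
\end{proof}

\begin{proof}[Proof of part (iii)]
Let $r=\rho(\alpha)$, and suppose that a lottery has worst-case regret $\alpha r_0$ with $r_0<r$. Use subscripts to show dependence on $r$. Lemma~\ref{lem:general} gives $r_0\ge1/e$ and $h_{r_0}(0)\le1$. Since $\phi_r-\phi_{r_0}\ge r-r_0$, Lemma~\ref{lem:h}(d) and \eqref{eq:pbar} give
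\[
h_{r_0}(0)-h_r(0)\ge(r-r_0)(1-\bar p_r)^{\beta-1}\ge(r-r_0)e^{1-\beta}.
\]
By \eqref{eq:near}, $r-r_0\le e^{2\beta-1}\Delta_r(0)\le0.66\,\Delta_r(0)$. The two bounds in Lemma~\ref{lem:Delta}(e) now give
\[
\alpha(r-r_0)\le\frac{0.44}{(\alpha-1)^2}\qquad\text{and}\qquad\frac{r-r_0}{r}\le0.66\cdot\frac3{70}<0.03.\qedhere
\]
\end{proof}

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
By Lemmas~\ref{lem:bound} and~\ref{lem:general}(a) and the monotonicity of $B$, it suffices to prove $W(q)\le\phi(q)$ for $\beta=1/2$, $r=1/e$, $H(p)=1-p$ and $\gamma=q$.

From \eqref{eq:ode}, $W(p)\ge q(1-p)+(1-p)^2/4$. Substituting this back into \eqref{eq:ode} gives
\[
W(q)\le\frac{(1-q)(1+3q)}4+I(q),\qquad I(q)=\int_0^1(1-p)\Big(\frac34-\frac{q+1/4}{p}\Big)^+\dd p .
\]
The function $I$ is convex and vanishes for $q\ge1/2$. Also $I(0)=\frac13-\frac14\ln3<0.06$.

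For $q\le1/2$, it follows that $W(q)\le0.31+0.38q-0.75q^2$. On $[0,0.4]$ this is below $0.36<\phi(0.4)$. On $[0.4,0.5]$ it is at most $0.342<\phi(0.5)$. As $\phi$ is nonincreasing, the claim holds for $q\le1/2$. For $q\ge1/2$,
\[
W(q)\le\frac{(1-q)(1+3q)}4\le\frac{2q(1-q)}{1+q}\le-q\ln q=\phi(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
The technology in Lemma~\ref{lem:general}(a) has $V\ge\alpha/e$ and gives payoff zero under every regulation. This is the lower bound.

For the upper bound, let $\Pi$ be the profit under laissez-faire. No offer earns more, so $V\le(1-\alpha)\Pi+\alpha(U(0)-k)^+$. The regret is thus at most $\alpha[(U(0)-k)^+-\Pi]$. With $z=\Pi+k\ge x(1)$, we have $U(0)\le\int_0^1\min\{1,z/p\}\dd p\le z+1/e$. So the regret is at most $\alpha/e$.
\end{proof}

\end{document}
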